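\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\ob}{{\bar 1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Projective dimension and blocks in super category $\cO$]{Projective dimension and blocks in super category~$\cO$ without Kazhdan--Lusztig theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

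\begin{abstract}
Coulembier and Serganova proved that the atypical integral blocks with regular core in category~$\cO$ for $\mathfrak{sl}(3|1)$ are pairwise inequivalent. They also proved that a module in category~$\cO$ for $\mathfrak{gl}(m|n)$ has finite projective dimension if and only if its associated variety is trivial. We give short proofs of both theorems, in their original generality. For the first we count the Verma modules which contain two given anti-dominant simple modules. For the second we shift dimensions using tensor powers of two finite dimensional modules with opposite gradings.
\end{abstract}

\maketitle

\section{Introduction}

Category~$\cO$ for a reductive Lie algebra has finite global dimension and, up to equivalence, finitely many blocks. Both properties fail for the general linear superalgebra. Coulembier and Serganova made this precise in Theorems~4.1 and~6.5 of~\cite{CS}. Their proofs of both use the super Kazhdan--Lusztig (KL) theory established in~\cite{CLW, BLW}. In this note we derive the two theorems from the basic properties of category~$\cO$ listed in Section~\ref{secpre}. No result of~\cite{CS} is assumed.

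The main result of~\cite{CS} on the \emph{classification of blocks} says that distinct atypical integral blocks for $\mathfrak{sl}(3|1)$ with regular core are never equivalent. The original proof recognises the finite dimensional and the anti-dominant simple modules from the projective dimensions of their injective hulls, which are governed by Lusztig's $\mathtt a$-function. It then combines the $\Ext^1$-quiver of the finite dimensional modules with a computation of canonical basis elements. Brundan and Goodwin later obtained invariants of blocks for every $\mathfrak{gl}(m|n)$, see Section~4 of~\cite{BG}. They use the Cartan matrix of the projective-injective modules, which they determine through the principal $W$-superalgebra and, independently, through KL theory.

In Theorem~\ref{thmblocks} we use the invariant of~\cite{BG}, but we reach it by an elementary route. The anti-dominant simple modules are recognised by one adjunction, and their multiplicities in Verma modules come from one commutator calculation and one singular vector. The multiplicity statement refines Lemma~6.8 of~\cite{CS}, from which we take the reduction to anti-dominant Verma modules and the comparison of gradings. Together with BGG reciprocity, it makes the rest of the original proof unnecessary.

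The criterion for \emph{finite projective dimension} extends the projectivity criterion for finite dimensional modules of~\cite{DS}, see also~\cite{BKN}. In~\cite{CS}, a module with trivial associated variety is shown to have a Kac flag and a dual Kac flag. A non-zero extension group is then moved in two opposite directions along the $\Z$-grading. This contradicts a bound on extensions between simple modules, which is deduced from KL theory and a Hochschild--Serre spectral sequence. In Theorem~\ref{thmfpd} we keep the idea of two opposite directions, but implement it by tensoring one fixed projective resolution with finite dimensional modules. This is Lemma~\ref{lemshift}, which needs no information on extensions between simple modules. The passage from the associated variety to freeness is an argument of Adams and Margolis~\cite{AM}. For the finitistic dimension we follow the ideas of~\cite{Ma, CS}; a general version of that part is in~\cite{CM}.

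Section~\ref{secpre} fixes notation and states the facts we quote. Section~\ref{secfpd} treats projective dimension and Section~\ref{secblocks} treats blocks. The last two sections are independent of each other.

\section{Preliminaries}\label{secpre}

\subsection{Lie superalgebras of type $A$}
We work over $\C$, and $\fg$ is one of
\begin{equation}\label{list}
\mathfrak{gl}(m|n),\qquad \mathfrak{sl}(m|n)\ \text{ with } m\neq n,\qquad \mathfrak{pgl}(n|n).
\end{equation}
It has a grading $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ with even part $\fg_0=\fn_0^-\oplus\fh\oplus\fn_0$ and odd part $\fg_{\ob}=\fg_{-1}\oplus\fg_1$. There is an element $z\in\fh$ which acts on $\fg_i$ by the scalar~$i$. Each of $\fg_{\pm1}$ has a basis of root vectors with pairwise distinct roots, and $U(\fg_{\pm1})=\Lambda\fg_{\pm1}$. For $\eps=\pm1$ we put $\fp_\eps=\fg_0\oplus\fg_\eps$. We set $d=2l(w_0)$, where $w_0$ is the longest element of the Weyl group~$W$.

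\subsection{Category $\cO$}
We write $\cO$ and $\cO^0$ for the BGG categories of $\fg$ and~$\fg_0$. As in~\cite{CS}, the parity of a weight vector is prescribed by its weight, and we suppress it.

A module in $\cO$ has finite length over $\fg_0$ and finite dimensional weight spaces. In particular $z$ has finitely many eigenvalues on it. Its weights lie in finitely many translates of the pointed cone spanned by the negative even roots, so they contain no full string $\mu+\Z\gamma$ with $\gamma\neq0$.

Restriction $\Res:\cO\to\cO^0$ and induction $\Ind:\cO^0\to\cO$ are exact. They are adjoint on both sides, since $\Lambda^{\rm top}\fg_{\ob}$ is the trivial $\fg_0$-module, see Theorem~2.2 of~\cite{BF}. Hence both preserve projective modules, and both adjunctions extend to $\Ext$-groups. Every $M\in\cO$ is a quotient of $\Ind\Res M$. The global dimension of $\cO^0$ is~$d$, see \cite{BGG} and Section~6.9 of~\cite{Hu}. Therefore
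\begin{equation}\label{vanish}
\Ext^i_{\cO}(\Ind N,-)=0=\Ext^i_{\cO}(-,\Ind N)\qquad\text{for $N\in\cO^0$ and $i>d$.}
\end{equation}
For a finite dimensional weight module $V$, the exact functor $V\otimes-$ preserves projective modules, because its right adjoint $V^\ast\otimes-$ is exact.

\subsection{Highest weight modules}\label{sechw}
This subsection is only needed in Section~\ref{secblocks}. We use the Borel subalgebra $\fh\oplus\fn_0\oplus\fg_1$. The Verma, simple and indecomposable projective modules in $\cO$ are $M(\lambda)$, $L(\lambda)$ and $P(\lambda)$. The Verma and simple modules in $\cO^0$ are $M_0(\lambda)$ and $L_0(\lambda)$.

The Kac functor $K(N)=U(\fg)\otimes_{U(\fp_1)}N$, where $\fg_1N=0$, is exact and satisfies $\Res K(N)\simeq\Lambda\fg_{-1}\otimes N$. We have $M(\lambda)=K(M_0(\lambda))$. Since $L(\lambda)$ is a quotient of $K(L_0(\lambda))$, its top $z$-eigenspace is $L_0(\lambda)$. Projective modules in $\cO^0$ and in $\cO$ have Verma flags, and BGG reciprocity holds, see \cite{Hu, Br}. Thus
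\begin{equation}\label{bgg}
[P(\mu):L(\nu)]=\sum_{\lambda}[M(\lambda):L(\mu)]\,[M(\lambda):L(\nu)].
\end{equation}

Let $\lambda$ be integral and let $\lambda^-$ be the anti-dominant weight in $W\cdot\lambda$. We recall the following from Chapters~1, 3 and~4 of~\cite{Hu}.
\begin{enumerate}[(a)]
\item The socle of $M_0(\lambda)$ is $L_0(\lambda^-)=M_0(\lambda^-)$. It is the only anti-dominant composition factor, and it has multiplicity one.
\item If $\lambda$ is maximal in $W\cdot\lambda$, then $M_0(\lambda)$ is projective.
\item If $\lambda\neq\lambda^-$, then some root vector in $\fn_0^-$ acts locally nilpotently on $L_0(\lambda)$.
\end{enumerate}

\section{Finite projective dimension and the associated variety}\label{secfpd}

Here $\fg$ is any algebra in~\eqref{list}. An element of $X=\{x\in\fg_{\ob}\mid[x,x]=0\}$ acts on every module $M$ with square zero. We call it \emph{exact on $M$} if its kernel equals its image. The associated variety $X_M$ consists of the $x\in X$ which are not exact on~$M$. It contains $0$ unless $M=0$.

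Let ${}^{(\fg,\fg_0)}\cO$ be the smallest class of modules with two properties. It contains all direct summands of the modules $\Ind N$ with $N\in\cO^0$. If it contains two terms of a short exact sequence in $\cO$, then it contains the third.

\begin{theorem}[Theorem~4.1 of~\cite{CS}]\label{thmfpd}
For $M\in\cO$, each of the following implies the others:
\begin{enumerate}[\rm(i)]
\item $\pd_{\cO}M<\infty$;
\item $X_M\subset\{0\}$;
\item $M\in{}^{(\fg,\fg_0)}\cO$;
\item $\pd_{\cO}M\le 2l(w_0)$.
\end{enumerate}
Moreover, the finitistic dimension of $\cO$ equals $2l(w_0)$.
\end{theorem}

The substantial implication is (ii)$\Rightarrow$(i), which we split into three lemmata. For $\eps=\pm1$ we define finite dimensional modules $K_\eps=U(\fg)\otimes_{U(\fp_\eps)}\C$ and $J_\eps$ by the exact sequence
\[
0\to J_\eps\to K_\eps\to\C\to0.
\]
As $\Res K_\eps\simeq\Lambda\fg_{-\eps}$, the eigenvalues of $z$ are negative integers on $J_1$ and positive integers on~$J_{-1}$.

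\begin{lemma}\label{lemshift}
If $M\in\cO$ satisfies $\pd_{\cO}(K_\eps\otimes M)\le d$ for both $\eps=\pm1$, then $\pd_{\cO}M<\infty$.
\end{lemma}

\begin{proof}
For every $j\ge0$, the middle term of
\[
0\to J_\eps^{\otimes(j+1)}\otimes M\to J_\eps^{\otimes j}\otimes K_\eps\otimes M\to J_\eps^{\otimes j}\otimes M\to0
\]
has projective dimension at most~$d$. For any simple module $L$, dimension shifting gives
\begin{equation}\label{shift}
\Ext_{\cO}^{d+1+j}(M,L)\simeq\Ext_{\cO}^{d+1}(J_\eps^{\otimes j}\otimes M,L).
\end{equation}
Fix a projective resolution $P_\bullet$ of $M$. Then $J_\eps^{\otimes j}\otimes P_\bullet$ is a projective resolution of $J_\eps^{\otimes j}\otimes M$. So if the left-hand side of \eqref{shift} is non-zero, $L$ is a quotient of both
\[
J_{1}^{\otimes j}\otimes P_{d+1}\qquad\text{and}\qquad J_{-1}^{\otimes j}\otimes P_{d+1}.
\]
Choose $j$ larger than the absolute value of every eigenvalue of $z$ on $P_{d+1}$. The eigenvalues of $z$ then have negative real part on the first module and positive real part on the second, so the two have no common simple quotient. Hence $\Ext_{\cO}^{d+1+j}(M,-)$ vanishes on all simple modules, and therefore on~$\cO$.
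\end{proof}

The next proof is the periodicity argument of~\cite{AM}, with weights in place of degrees.

\begin{lemma}\label{lemchar}
If every root vector in $\fg_\eps$ is exact on $M\in\cO$, then
\[
\ch M=\ch(\Lambda\fg_\eps)\,\ch(M/\fg_\eps M).
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_r$ be a basis of $\fg_\eps$ consisting of root vectors, with roots $\alpha_1,\dots,\alpha_r$. They anticommute, so they act on $M^{i}=M/(x_1M+\dots+x_iM)$. We show by induction on $i$ that $x_j$ is exact on $M^{i}$ for all $j>i$. For $i=0$ this is the hypothesis.

Assume the claim for $i-1$. Exactness of $x_i$ on $M^{i-1}$ gives an exact sequence
\begin{equation}\label{period}
0\to M^{i}\xrightarrow{\ x_i\ }M^{i-1}\to M^{i}\to0.
\end{equation}
For $j>i$, its maps commute with the differential $x_j$ up to sign, and its middle term is acyclic. Let $H$ be the homology of $x_j$ on $M^{i}$. The connecting map gives isomorphisms of weight spaces $H_\mu\simeq H_{\mu+\alpha_j-\alpha_i}$ for all~$\mu$. Since the weights of $M$ contain no full string $\mu+\Z(\alpha_j-\alpha_i)$, we get $H=0$. This completes the induction.

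By \eqref{period} we have $\ch M^{i-1}=(1+e^{\alpha_i})\ch M^{i}$ for $1\le i\le r$, and the formula follows.
\end{proof}

\begin{lemma}\label{lemfilt}
If every root vector in $\fg_\eps$ is exact on $M\in\cO$, then $\pd_{\cO}(K_\eps\otimes M)\le d$.
\end{lemma}

\begin{proof}
Let $M[c]$ be the $c$-eigenspace of~$z$. List the eigenvalues as $c_1,\dots,c_s$ with $\eps\operatorname{Re}c_t$ weakly increasing. Let $F_t$ be the $\fp_\eps$-submodule generated by $M[c_1],\dots,M[c_t]$, so that $F_0=0$ and $F_s=M$. The $\fg_0$-modules
\[
N_t=M[c_t]\big/\fg_\eps M[c_t-\eps]
\]
have direct sum $M/\fg_\eps M$. Since $\fg_\eps M[c_t-\eps]\subset F_{t-1}$, we have surjections of $\fp_\eps$-modules
\[
U(\fp_\eps)\otimes_{U(\fg_0)}N_t\twoheadrightarrow F_t/F_{t-1}.
\]
By Lemma~\ref{lemchar} the characters of the sources add up to $\ch M$, as do those of the targets. So all these maps are isomorphisms. Consequently $U(\fg)\otimes_{U(\fp_\eps)}M$ has a finite filtration with subquotients $\Ind N_t$. By the tensor identity this module is $K_\eps\otimes M$, and \eqref{vanish} gives the bound.
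\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmfpd}]
(ii)$\Rightarrow$(i). The odd root vectors lie in $X$, so Lemmata~\ref{lemfilt} and~\ref{lemshift} apply.

(i)$\Rightarrow$(iv). Let $M\ne0$ have finite projective dimension $p$, and choose $L$ with $\Ext^p_{\cO}(M,L)\neq0$. The functor $\Ext^p_{\cO}(M,-)$ is right exact, so it is non-zero on $\Ind\Res L$. Now \eqref{vanish} gives $p\le d$.

(iv)$\Rightarrow$(iii). A projective module $P$ is a direct summand of $\Ind\Res P$. Split a finite projective resolution of $M$ into short exact sequences.

(iii)$\Rightarrow$(ii). Let $0\neq x\in X$. By the PBW theorem $\Ind N$ is free over $\C[x]/(x^2)$, so $x$ is exact on it. Exactness passes to direct summands, and from two terms of a short exact sequence to the third.

Finally, take $N\in\cO^0$ of projective dimension~$d$. It is a direct summand of $\Res\Ind N\simeq\Lambda\fg_{\ob}\otimes N$. Hence
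\[
d\le\pd_{\cO^0}\Res\Ind N\le\pd_{\cO}\Ind N\le d,
\]
so the bound in (iv) is attained.
\end{proof}

\section{Anti-dominant modules and blocks of category $\cO$}\label{secblocks}

\subsection{The blocks for $\mathfrak{sl}(3|1)$}
We calculate in $\fg=\mathfrak{gl}(3|1)$, with matrix units $E_{ij}$ and $z=-E_{44}$. A weight $\lambda$ with $\lambda_i=\lambda(E_{ii})$ is recorded by its labels
\[
(\lambda_1-1,\ \lambda_2-2,\ \lambda_3-3\mid-\lambda_4-3).
\]
We grade integral weight modules by the last label, that is, by the eigenvalue of $z-3$.

The atypical integral blocks $\cO_{a,b}$ are indexed by their cores, which are unordered pairs of integers $a,b$, see Theorem~3.12 of~\cite{CMW}. The core is regular if $a\neq b$. The highest weights in $\cO_{a,b}$ are obtained from $(a,b,k\,|\,k)$, with $k\in\Z$, by permuting the first three labels. We call $k$ the \emph{level} of such a weight and let $n_k$ be the number of weights of level~$k$. Then
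\begin{equation}\label{count}
n_k=\begin{cases}3&\text{for }k\in\{a,b\},\\ 6&\text{otherwise,}\end{cases}\quad\text{if $a\neq b$;}\qquad
n_k=\begin{cases}1&\text{for }k=a,\\ 3&\text{otherwise,}\end{cases}\quad\text{if $a=b$.}
\end{equation}

The algebra $\fg$ is the direct sum of $\mathfrak{sl}(3|1)$ and its centre, and the centre acts on $\cO_{a,b}$ by a fixed character. So restriction identifies $\cO_{a,b}$ with an atypical integral block for $\mathfrak{sl}(3|1)$, and every such block arises in this way. Twisting by the supertrace adds $1$ to all labels and does not change the restriction. The atypical integral blocks for $\mathfrak{sl}(3|1)$ are thus indexed by $|a-b|\in\N$.

\begin{theorem}\label{thmblocks}
If $\cO_{a,b}$ and $\cO_{a',b'}$ are equivalent, then $|a-b|=|a'-b'|$. Hence the infinitely many atypical integral blocks of category~$\cO$ for $\mathfrak{sl}(3|1)$ are pairwise inequivalent.
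\end{theorem}

For regular cores this is Theorem~6.5 of~\cite{CS}. We prove it by recovering the sequence $(n_k)$, up to translation and reflection, from the abstract category.

\subsection{Anti-dominant simple modules}
Fix the core. The weights of level $k$ form one $W$-orbit. Let $\nu^k$ be its anti-dominant element and set $A_k=L(\nu^k)$. The top component of $A_k$ lies in degree $k$ and is the simple Verma module $M_0(\nu^k)$.

The first lemma is an elementary part of the known theory of projective-injective modules, for which see \cite{BLW, CCC}.

\begin{lemma}\label{lemsoc}
A simple module in $\cO_{a,b}$ embeds in a projective module if and only if it is one of the~$A_k$.
\end{lemma}

\begin{proof}
If $L(\lambda)\subset P$ with $P$ projective, then $L_0(\lambda)$ embeds in $\Res P$, which has a Verma flag. So $L_0(\lambda)$ embeds in a Verma module, and $\lambda$ is anti-dominant by \ref{sechw}(a).

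Conversely, the direct summand $M_0(\nu^k)$ of $\Res A_k$ embeds in a projective module $Q\in\cO^0$, by \ref{sechw}(a) and~(b). Hence
\[
\Hom_{\cO}(A_k,\Ind Q)\simeq\Hom_{\cO^0}(\Res A_k,Q)\neq0.
\]
So $A_k$ embeds in the component of the projective module $\Ind Q$ which lies in $\cO_{a,b}$.
\end{proof}

\begin{lemma}\label{lemmult}
If $\lambda$ has level $k$, then $[M(\lambda):A_j]$ equals $1$ for $j\in\{k-1,k\}$ and $0$ otherwise.
\end{lemma}

\begin{proof}
\emph{Step 1: the multiplicity depends only on the level.} Let $\mu$ be integral and not anti-dominant. By \ref{sechw}(c), some root vector in $\fn_0^-$ acts locally nilpotently on $L_0(\mu)$, hence on $\Lambda\fg_{-1}\otimes L_0(\mu)$. It acts injectively on the top component of~$A_j$. So $A_j$ is not a subquotient of $K(L_0(\mu))$. Applying $K$ to a composition series of $M_0(\lambda)$ and using \ref{sechw}(a), we find
\[
[M(\lambda):A_j]=[M(\nu^k):A_j].
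\]
In particular $[M(\lambda):A_k]=1$.

\emph{Step 2: the upper bound.} Let $v$ be a highest weight vector of~$A_j$. As $\fg_1$ kills the top component, we have
\begin{align*}
E_{24}E_{34}\,E_{41}E_{42}v&=E_{24}(E_{42}E_{31}-E_{41}E_{32})v\\
&=(E_{22}+E_{44})E_{31}v-E_{21}E_{32}v.
\end{align*}
The first term in the last line is a scalar multiple of $E_{31}v$. The vectors $E_{31}v$ and $E_{21}E_{32}v$ are linearly independent in the Verma module $M_0(\nu^j)$. Therefore $E_{41}E_{42}v\neq0$, so $A_j$ is non-zero in degree $j-2$ as well as in degree~$j$.

The module $M(\nu^k)=\Lambda\fg_{-1}\otimes M_0(\nu^k)$ lies in degrees $k-3,\dots,k$. So $A_j$ can only occur in it for $j\in\{k-1,k\}$. Each occurrence of $A_{k-1}$ contributes to the component of degree $k-3$, which is the simple $\fg_0$-module $\Lambda^3\fg_{-1}\otimes M_0(\nu^k)$. Hence $A_{k-1}$ occurs at most once.

\emph{Step 3: $A_{k-1}$ occurs.} By Step~1 we may take $\lambda=(a,b,k\,|\,k)$, so that $\lambda_3+\lambda_4=0$. Let $w$ be a highest weight vector of $M(\lambda)$. The non-zero vector $E_{43}w$ is killed by $E_{12}$, $E_{23}$ and $E_{34}$, and has weight $\mu=(a,b,k-1\,|\,k-1)$. It defines a morphism $M(\mu)\to M(\lambda)$. Since $M(\lambda)$ is free over the domain $U(\fn_0^-)$, this morphism is injective on the top component $M_0(\mu)$. Its kernel is thus zero in degree $k-1$ and has no subquotient~$A_{k-1}$. But $[M(\mu):A_{k-1}]=1$ by Step~1, so $A_{k-1}$ occurs in the image.
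\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmblocks}]
Let $P(A_i)$ be the projective cover of $A_i$. For $i\neq j$, equation~\eqref{bgg} and Lemma~\ref{lemmult} give
\[
[P(A_i):A_j]=\begin{cases}n_k&\text{if }\{i,j\}=\{k-1,k\},\\ 0&\text{if }|i-j|>1.\end{cases}
\]
Form a graph whose vertices are the isomorphism classes of simple objects of the block which embed in a projective object. Join distinct vertices $A$ and $A'$ by an edge with label $[P(A):A']$ whenever this number is non-zero. An equivalence of categories induces an isomorphism of these labelled graphs.

By Lemma~\ref{lemsoc} and the formula above, the graph of $\cO_{a,b}$ is the infinite line with vertices $A_k$, in which the edge from $A_{k-1}$ to $A_k$ has label~$n_k$. By~\eqref{count}, the label $1$ appears precisely when $a=b$. If $a\neq b$, exactly two edges have label~$3$, and their midpoints are at distance $|a-b|$. So the labelled graph determines $|a-b|$.
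\end{proof}

\end{document}
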